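\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ssf}{\mathsf{f}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
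\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\eu}{eu}

\begin{document}

\title[The finite AGT relation from two commutators]
{The finite analog of the AGT relation in type $A$: a proof from two commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman, Feigin, Finkelberg and Rybnikov identified the localized equivariant
intersection cohomology of the spaces of based quasi-maps to a partial flag
variety of $GL(N)$ with the universal Verma module over a finite $W$-algebra.
Under their identification the unit classes form a Whittaker vector, and the
Poincar\'e pairing is the Shapovalov form up to sign.

We give a short proof of this theorem. Only two commutation relations are
checked on the geometric side, and all the others follow because the cohomology
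has no singular vectors. We use neither the Gelfand--Tsetlin theory of finite
$W$-algebras nor the irreducibility of generic Verma modules, and we do not
compute the tangent weights of Laumon spaces.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{The setup}
Fix positive integers $p_1\le\dots\le p_n$, and put $N_i=p_1+\dots+p_i$ and
$N=N_n$. Let $G=GL(N)$ act on a space $W$ with basis $w_1,\dots,w_N$. We write
$P$ for the stabilizer of the subspaces $W_i=\langle w_1,\dots,w_{N_i}\rangle$,
$L=\prod GL(p_i)$ for its Levi factor, and $T$ for the diagonal torus. A degree
is a vector $d=\sum_{i<n}d_i\alpha_i$ with $d_i\in\ZZ_{\ge0}$, where the
$\alpha_i$ form the standard basis of $\ZZ^{n-1}$. We set $|d|=\sum d_i$.

Let $\QM^d$ be the space of based quasi-maps of degree $d$ from
$(\PP^1,\infty)$ to $G/P$. It carries an action of $L\times\CC^*$, where
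$\CC^*$ rotates $\PP^1$. Put
\[
x_a=c_1(\CC w_a),\qquad \hbar=c_1(T^*_0\PP^1),\qquad
\CK'=\CC(x_1,\dots,x_N,\hbar).
\]
The fraction field $\CK$ of $H^*_{L\times\CC^*}(pt)$ consists of the elements of
$\CK'$ invariant under the Weyl group of $L$. We study the graded $\CK$-vector
space
\[
\IH=\bigoplus_d\IH^d,\qquad
\IH^d=\IH^*_{L\times\CC^*}(\QM^d)\otimes_{H^*_{L\times\CC^*}(pt)}\CK .
\]
Each $\IH^d$ has a unit class $1_d$ and a nondegenerate Poincar\'e pairing
$\langle\cdot,\cdot\rangle_d$.

\subsection{The main theorem}
When $P$ is a Borel subgroup, Braverman \cite{B} showed that $\IH$ is a Verma
module over the Langlands dual Lie algebra; his result holds in every type.
The conjecture of \cite[\S2]{BFFR} extends this to parabolic subgroups, with the
enveloping algebra replaced by a finite $W$-algebra. In our case the algebra is
$U=U(\fgl_N,e)\otimes\CK$, where $e$ is a nilpotent element with Jordan blocks
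$p_1,\dots,p_n$. Let $M$ be its universal Verma module, $v$ the highest vector,
and $(\cdot,\cdot)$ the Shapovalov form; these are recalled in
Section~\ref{S:alg}. The main result of \cite{BFFR}, proved in \S\S4--5 there,
is the following.

\begin{Thm}\label{T:main}
\begin{enumerate}
\item The operators defined in \S\ref{SS:op} by Chern classes and
correspondences give an action of $U$ on $\IH$. There is an isomorphism of
graded $U$-modules $\Psi:\IH\to M$ with $\Psi(1_0)=v$.
\item The sum $\sum_d\Psi(1_d)$ is a Whittaker vector for the regular
functional $\psi$ of \S\ref{SS:whit}. It is the only one whose component of
degree $0$ is $v$.
\item For $\varphi,\varphi'\in\IH^d$ we have
$(\Psi\varphi,\Psi\varphi')=(-1)^{|d|}\langle\varphi,\varphi'\rangle_d$.
\end{enumerate}
\end{Thm}

The ordering $p_1\le\dots\le p_n$ is also the standing assumption of
\cite[\S\S3--5]{BFFR}, and it allows every nilpotent orbit. For other orderings
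the Laumon resolution need not be small, and we make no claim about them.

\subsection{Earlier work}
The proof in \cite{BFFR} generalizes the Borel case treated in \cite{FFNR}. It
computes the matrix coefficients of the correspondences and matches them with
the Gelfand--Tsetlin formulas of Futorny, Molev and Ovsienko \cite{FMO}. That
these formulas respect the relations of $U$ is known from \cite{FMO} for
finite-dimensional modules, and is extended by Zariski density. The resulting
module is identified with $M\otimes\CK'$ using the irreducibility of generic
Verma modules, and one returns to $\CK$ by Galois descent.

Nakajima \cite{N} adapted this construction to a convolution algebra, whose
standard modules he identified with Verma modules. A physical derivation is
given in \cite{BDGHK}. Actions of Coulomb branch algebras on the homology of
quasi-map spaces are constructed in much greater generality in \cite{HKW,BT}.
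For Quot and hyperquot schemes of points on a curve, the full list of Yangian
relations is verified geometrically in \cite{MN,Ka}.

\subsection{The idea of the proof}\label{SS:idea}
We do not begin by making $\IH$ a $U$-module. Instead we check just the two
relations that move a Cartan generator or a raising generator past a lowering
one. These suffice to show that the vectors $(Fv,F1_0)$, with $F$ a word in the
lowering generators, span a subspace of $M\oplus\IH$ stable under all the
generators. An interpolation argument shows that $\IH$ has no singular vectors
of positive degree, so this subspace is the graph of a surjection $M\to\IH$.
The two sides have the same character, and the theorem follows. The Serre
relations, the quadratic relations and the truncation of the shifted Yangian
hold on $\IH$ as a consequence.

The ingredients have precedents. The correspondences, the fixed points and, up
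to normalization, the formulas of Proposition~\ref{P:formulas} are those of
\cite{BFFR}. We write these formulas as difference operators, in the manner of
\cite{GKLO}. We derive them by placing the correspondences in projective
bundles, a standard device used for instance in \cite{MN,Ka}. That an
irreducible highest weight module is determined by the mixed relations alone is
a classical principle \cite[Ch.~1, 9]{Kac}; compare the treatment of Serre
relations in \cite{BF}. Our contribution is to use this principle, through
Lemma~\ref{L:sing}, in place of the representation theory quoted in
\cite{BFFR}.

Besides the localization theorem we rely on three standard inputs, all of them
also used in \cite{BFFR}: Brundan and Kleshchev's description of $U$ and $M$
(\S\S\ref{SS:gen}--\ref{SS:verma}), Laumon's smoothness theorem, and the
smallness of his resolution (\S\ref{SS:laumon}).

\subsection{Organization of the paper}
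Section~\ref{S:alg} fixes the algebraic notation. In Section~\ref{S:geom} we
compute the geometric operators and establish the two facts about them that we
need. Section~\ref{S:proof} deduces Theorem~\ref{T:main}.
Section~\ref{S:small} supplies a proof of smallness, and can be skipped by a
reader who accepts that result.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite $W$-algebras and their Verma modules}\label{S:alg}

\subsection{Generators}\label{SS:gen}
Put $s_i=p_{i+1}-p_i$. By \cite{BK1} (see also \cite[\S\S2.1, 3.4]{BK2}), $U$ is
generated by elements
\[
D_k^{(r)}\ \ (1\le k\le n,\ r>0),\qquad E_i^{(r)}\ \ (1\le i<n,\ r>s_i),\qquad
F_i^{(r)}\ \ (1\le i<n,\ r>0),
\]
and is graded by giving them the degrees $0$, $-\alpha_i$ and $\alpha_i$.
The $D_k^{(r)}$ commute. With $D_k^{(0)}=1$ and
$D_k(u)=\sum_{r\ge0}D_k^{(r)}u^{-r}$, we have
\begin{align}
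[D_k^{(r)},F_j^{(s)}]&=(\delta_{k,j+1}-\delta_{kj})
\sum_{m=0}^{r-1}F_j^{(s+m)}D_k^{(r-1-m)},\label{E:DF}\\
[E_i^{(r)},F_j^{(s)}]&=-\delta_{ij}\Res\,u^{r+s-2}D_{i+1}(u)D_i(u)^{-1}.
\label{E:EF}
\end{align}
Here and below $\Res$ is the coefficient of the $(-1)$st power of the variable
in the expansion at infinity. It is unchanged by a translation of the variable.
We shall not need the remaining relations of $U$.

\subsection{The universal Verma module}\label{SS:verma}
The module $M$ is the universal $U$-module generated by a vector $v$ that is
killed by all $E_i^{(r)}$ and satisfies
\[
(u-k+1)^{p_k}D_k(u-k+1)\,v=\prod_{N_{k-1}<a\le N_k}(u-x_a/\hbar)\,v
\qquad(1\le k\le n).
\]
See \cite[\S6.1]{BK2}, and \cite[\S5]{BGK} for the comparison with the
definition in general type. We grade $M$ by putting $v$ in degree $0$. By the
PBW theorem \cite[Theorem~6.1]{BK2}, $M$ has a basis consisting of ordered
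monomials in root vectors applied to $v$, with $p_k$ root vectors of degree
$\alpha_k+\dots+\alpha_i$ for each $k\le i<n$. Hence
\begin{equation}\label{E:char}
\sum_d\dim_\CK M^d\;q_1^{d_1}\cdots q_{n-1}^{d_{n-1}}
=\prod_{1\le k\le i<n}(1-q_k\cdots q_i)^{-p_k}.
\end{equation}
(The reference works over an algebraically closed field, but the construction
commutes with extension of scalars.)

\subsection{The two relations}\label{SS:rel}
Set $A_0(u)=1$ and
\[
A_i(u)=\prod_{k=1}^i\bigl(u-(k-1)\hbar\bigr)^{p_k}D_k(u/\hbar-k+1)
\ \in\ U((u^{-1})).
\]
Define $\CK$-linear maps $\se_i,\ssf_i:\CK[t]\to U$ by
\[
\se_i(y_i^r)=\hbar^{r+s_i}E_i^{(r+s_i+1)},\qquad
\ssf_i(y_i^r)=\hbar^{r}F_i^{(r+1)},\qquad\text{where } y_i=t-(i-1)\hbar .
\]
These are the elements $\se_i^{(r+s_i+1)}$ and $\ssf_i^{(r+1)}$ of \cite{BFFR}.
Together with the coefficients of the $A_i(u)$ they generate $U$, and
\begin{equation}\label{E:hw}
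\se_i(g)v=0,\qquad A_i(u)v=\prod_{a\le N_i}(u-x_a)\,v .
\end{equation}
For $g,h\in\CK[t]$, the relations \eqref{E:DF} and \eqref{E:EF} become
\begin{align}
A_i(u)\,\ssf_j(h)&=
\ssf_j\Bigl(\Bigl(1-\frac{\delta_{ij}\hbar}{u-t}\Bigr)h\Bigr)A_i(u),
\label{E:R1}\\
[\se_i(g),\ssf_j(h)]&=-\frac{\delta_{ij}}{\hbar}\Res\,
g(t)h(t)\frac{A_{i-1}(t)A_{i+1}(t+\hbar)}{A_i(t)A_i(t+\hbar)},\label{E:R2}
\end{align}
where \eqref{E:R1} is expanded in powers of $u^{-1}$.

Indeed, \eqref{E:DF} says that moving the $k$th factor of $A_i(u)$ to the right
past $\ssf_j(h)$ multiplies $h$ by $\frac{u-t-\hbar}{u-t}$ if $k=j$, by the
inverse of this if $k=j+1$, and by $1$ otherwise. This gives \eqref{E:R1}.
Next, \eqref{E:EF} reads
\[
[\se_i(g),\ssf_j(h)]=-\delta_{ij}\hbar^{-1}\Res\,
gh\,y_i^{s_i}D_{i+1}(y_i/\hbar)D_i(y_i/\hbar)^{-1}.
\]
Now \eqref{E:R2} follows from $y_i^{p_i}D_i(y_i/\hbar)=A_i(t)/A_{i-1}(t)$ and
$y_i^{p_{i+1}}D_{i+1}(y_i/\hbar)=A_{i+1}(t+\hbar)/A_i(t+\hbar)$.

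\subsection{Whittaker vectors and the Shapovalov form}\label{SS:whit}
We use the type $A$ form of the definitions in \cite[\S3]{BFFR}. The $i$th
simple root space of $U$ consists of the $\se_i(g)$ with $\deg g<p_i$. A
functional $\psi$ on the sum of these spaces is \emph{regular} if
\[
\psi(\se_i(t^r))=0\quad(r<p_i-1),\qquad \psi(\se_i(t^{p_i-1}))\ne0 .
\]
Choose $\eps_i\in\CC$ with $\eps_i^2=(-1)^{p_{i+1}-1}$, and let $\psi$ be the
regular functional with $\psi(\se_i(t^{p_i-1}))=\eps_i/\hbar$. A
\emph{Whittaker vector} is an element $\fw\in\prod_dM^d$ such that
$\se_i(g)\fw=\psi(\se_i(g))\fw$ whenever $\deg g<p_i$.

The \emph{Shapovalov form} is the unique bilinear form on $M$ with $(v,v)=1$
for which the $A_i(u)$ are self-adjoint and $\se_i(g)$, $\ssf_i(g)$ are adjoint
to each other.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parabolic Laumon spaces and difference operators}\label{S:geom}

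\subsection{Laumon spaces}\label{SS:laumon}
Let $\fQ_d$ be the moduli scheme of flags of subsheaves
\[
0=\CW_0\subset\CW_1\subset\dots\subset\CW_n=W\otimes\CO_{\PP^1}
\]
in which $\CW_i$ has rank $N_i$ and degree $-d_i$, and is a subbundle near
$\infty$ with fibre $W_i$ at $\infty$. Let
$\fE=\fE_{d,i}\subset\fQ_d\times\fQ_{d+\alpha_i}$ be the moduli scheme of pairs
$(\CW,\CW')$ with $\CW'_i\subset\CW_i$ and $\CW'_j=\CW_j$ for $j\neq i$. Denote
its projections to $\fQ_d$ and $\fQ_{d+\alpha_i}$ by $\bp$ and $\bq$. Let $\CL$
be the line bundle on $\fE$ with fibre $\Gamma(\CW_i/\CW'_i)$. By
\cite[2.10]{L} both schemes are smooth, and
\begin{equation}\label{E:dim}
\dim\fQ_d=\sum_jd_j(p_j+p_{j+1}),\qquad \dim\fE_{d,i}=\dim\fQ_d+p_i .
\end{equation}

Taking determinants gives a proper birational map $\fQ_d\to\QM^d$. It is small,
by a result of Kuznetsov (see \cite{Ku}, the remark after
\cite[Theorem~7.3]{BFGM}, or Section~\ref{S:small}). We may therefore identify
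$\IH^d$ with $H^*_{L\times\CC^*}(\fQ_d)\otimes\CK$. Then $1_d$ is the unit, and
$\langle\varphi,\varphi'\rangle_d=\int_{\fQ_d}\varphi\varphi'$, the integral
being defined by localization.

\subsection{The operators}\label{SS:op}
Let $A_i(u)$ act on $\IH^d$ as multiplication by $\prod_c(u-c)$, where $c$ runs
over the equivariant Chern roots of the universal bundle $\CW_i$ restricted to
$\fQ_d\times\{0\}$. For $g\in\CK[t]$ put
\[
\se_i(g)\varphi=-\eps_i\,\bp_*\bigl(g(c_1\CL)\,\bq^*\varphi\bigr),\qquad
\ssf_i(g)\varphi=\eps_i\,\bq_*\bigl(g(c_1\CL)\,\bp^*\varphi\bigr).
\]
The direct images are taken in localized cohomology, where they are the
adjoints of $\bp^*$ and $\bq^*$. Hence, for the form
\begin{equation}\label{E:form}
\bigoplus_d(-1)^{|d|}\langle\cdot,\cdot\rangle_d
\end{equation}
on $\IH$, the $A_i(u)$ are self-adjoint and $\se_i(g)$, $\ssf_i(g)$ are adjoint
to each other. Since $\fQ_0$ is a point, $1_0$ satisfies \eqref{E:hw}.

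\subsection{Fixed points}\label{SS:fixed}
An \emph{array} is a collection of integers $\lambda=(\lambda_{ia})$, where
$1\le i\le n$ and $1\le a\le N_i$, with $\lambda_{na}=0$. It is a
\emph{pattern} if $\lambda_{ia}\ge\lambda_{i+1,a}$ for all $i<n$ and
$a\le N_i$. Its degree is given by $d_i=\sum_a\lambda_{ia}$. For $i<n$, let
$\delta_{ia}$ be the array with a single nonzero entry, equal to $1$, in
position $(i,a)$.

A $T$-invariant subsheaf of $W\otimes\CO$ is the sum of its intersections with
the summands $\CO w_a$. So the $T\times\CC^*$-fixed points of $\fQ_d$ are the
flags
\[
\CW_i=\bigoplus_{a\le N_i}\CO(-\lambda_{ia}\cdot0)\,w_a,
\]
one for each pattern $\lambda$ of degree $d$. The fixed points of $\fE_{d,i}$
are the pairs of patterns $(\lambda,\lambda+\delta_{ia})$.

By the localization theorem, restriction to the fixed points identifies
$\IH^d\otimes_\CK\CK'$ with the space of $\CK'$-valued functions on patterns of
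degree $d$. The differences $\lambda_{ia}-\lambda_{i+1,a}$ are arbitrary
nonnegative integers, and for $N_{k-1}<a\le N_k$ such a difference contributes
its multiple of $\alpha_k+\dots+\alpha_i$ to the degree. Comparing with
\eqref{E:char}, we get
\begin{equation}\label{E:equal}
\dim_\CK\IH^d=\dim_\CK M^d .
\end{equation}

The fibre of $\CW_i$ at $0$ has weights $t_{ia}=x_a+\hbar\lambda_{ia}$. Thus
$A_i(u)$ is multiplication by the function $\prod_{a\le N_i}(u-t_{ia})$. We
write $A_i'$ for its derivative in $u$. Note that
$t_{ia}-t_{jb}\notin\ZZ\hbar$ when $a\ne b$.

\begin{Prop}\label{P:formulas}
For every pattern $\lambda$,
\begin{align}
(\se_i(g)\varphi)(\lambda)&=\frac{\eps_i}{\hbar}\sum_{a\le N_i}g(t_{ia})\,
\frac{A_{i-1}(t_{ia})}{A_i'(t_{ia})}\,\varphi(\lambda+\delta_{ia}),
\label{E:e}\\
(\ssf_i(g)\varphi)(\lambda)&=-\frac{1}{\eps_i\hbar}\sum_{a\le N_i}
g(t_{ia}-\hbar)\,\frac{A_{i+1}(t_{ia})}{A_i'(t_{ia})}\,
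\varphi(\lambda-\delta_{ia}),\label{E:f}
\end{align}
with all coefficients evaluated at $\lambda$. The fraction in the $a$th term
vanishes if and only if the argument of $\varphi$ is not a pattern.
\end{Prop}

\begin{proof}
We have $A_{i-1}(t_{ia})=0$ exactly when $a\le N_{i-1}$ and
$\lambda_{i-1,a}=\lambda_{ia}$, and $A_{i+1}(t_{ia})=0$ exactly when
$\lambda_{i+1,a}=\lambda_{ia}$. This proves the last assertion.

Let $\fQ$ be the target of $\bp$ or $\bq$. In the localization formula for the
direct image, a fixed point $\xi\in\fE$ over $\lambda\in\fQ$ enters with the
ratio of Euler classes $\eu(T_\lambda\fQ)/\eu(T_\xi\fE)$. In both cases we
shall realize $\fE$ as the zero scheme of an invariant section of a vector
bundle $\CV$ on a projective bundle $\Pi\to\fQ\times\BA^1$, with codimension
equal to the rank of $\CV$. Since $\fE$ is smooth, its normal bundle is then
$\CV$. As $T_0\BA^1$ has weight $-\hbar$, the ratio equals
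\begin{equation}\label{E:ratio}
\frac{\eu(\CV_\xi)}{-\hbar\cdot\eu(T_\xi(\text{fibre of }\Pi))}.
\end{equation}
The two descriptions below are the usual ones for elementary modifications, and
they hold in families.

Consider $\bp$. Given $\CW$, to choose $\CW_i'$ is to choose a point
$z\in\BA^1$ and a one-dimensional quotient $\CL$ of the fibre $\CW_i|_z$ such
that the map $\CW_{i-1}|_z\to\CL$ is zero. So $\Pi$ is the bundle of
one-dimensional quotients of $\CW_i$, and $\CV=\Hom(\CW_{i-1},\CL)$. By
\eqref{E:dim} the codimension is $N_i-p_i=N_{i-1}$, as required. At
$\xi=(\lambda,\lambda+\delta_{ia})$ the line $\CL$ has weight $t_{ia}$, and
\eqref{E:ratio} is
\[
\frac{\prod_b(t_{ia}-t_{i-1,b})}{-\hbar\prod_{b\ne a}(t_{ia}-t_{ib})}
=-\frac1\hbar\,\frac{A_{i-1}(t_{ia})}{A_i'(t_{ia})}.
\]
This gives \eqref{E:e}.

Consider $\bq$. Given $\CW'$, to choose $\CW_i$ is to choose a point
$z\in\BA^1$ and a line $\CS=\CW_i(-z)/\CW_i'(-z)$ in $\CW_i'|_z$ such that the
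map $\CS\to\CW_{i+1}|_z$ is zero. So $\Pi$ is the bundle of lines in $\CW_i'$,
and $\CV=\Hom(\CS,\CW_{i+1})$. By \eqref{E:dim} the codimension is
$N_i+p_{i+1}=N_{i+1}$, as required. At $\xi=(\lambda-\delta_{ia},\lambda)$ the
lines $\CS$ and $\CL$ have weights $t_{ia}$ and $t_{ia}-\hbar$, and
\eqref{E:ratio} is
\[
\frac{\prod_b(t_{i+1,b}-t_{ia})}{-\hbar\prod_{b\ne a}(t_{ib}-t_{ia})}
=\frac{(-1)^{p_{i+1}}}\hbar\,\frac{A_{i+1}(t_{ia})}{A_i'(t_{ia})}.
\]
This gives \eqref{E:f}, because $(-1)^{p_{i+1}}\eps_i=-\eps_i^{-1}$.
\end{proof}

\begin{Lem}\label{L:rel}
The operators of \S\ref{SS:op} satisfy \eqref{E:R1} and \eqref{E:R2}.
\end{Lem}

\begin{proof}
Formulas \eqref{E:e} and \eqref{E:f} define operators on functions of arbitrary
arrays. By the last assertion of Proposition~\ref{P:formulas}, restriction to
patterns intertwines these with the geometric operators. So we may compute on
arrays. Put $(\tau_{ia}\varphi)(\lambda)=\varphi(\lambda+\delta_{ia})$, so that
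$\tau_{ia}$ shifts $t_{ia}$ by $\hbar$, and set
\[
X_{ia}=g(t_{ia})\frac{A_{i-1}(t_{ia})}{A_i'(t_{ia})}\,\tau_{ia},\qquad
Y_{jb}=h(t_{jb}-\hbar)\frac{A_{j+1}(t_{jb})}{A_j'(t_{jb})}\,\tau_{jb}^{-1}.
\]
The operator $Y_{jb}$ commutes with $A_i(u)$ for $i\neq j$, while
$A_j(u)Y_{jb}=\frac{u-t_{jb}}{u-t_{jb}+\hbar}Y_{jb}A_j(u)$. The last fraction is
the value of $1-\frac{\hbar}{u-t}$ at $t=t_{jb}-\hbar$. This proves
\eqref{E:R1}.

Next we show that $X_{ia}$ and $Y_{jb}$ commute when $(i,a)\ne(j,b)$. Put
$y=t_{ia}-t_{jb}$. Let $m=1$ if $j=i-1$, let $m=-1$ if $j=i$, and let $m=0$
otherwise. The coefficient of $X_{ia}$ depends on $t_{jb}$ only through a factor
$y^m$, and that of $Y_{jb}$ depends on $t_{ia}$ only through a factor $(-y)^m$.
Both $\tau_{ia}$ and $\tau_{jb}^{-1}$ turn $y$ into $y+\hbar$. So in either
order the two factors contribute $(-y(y+\hbar))^m$, and the other factors are
unaffected.

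Finally, let $\omega(t)$ be the rational function following $\Res$ in
\eqref{E:R2}. Its poles are simple and lie among the distinct points $t_{ia}$
and $t_{ia}-\hbar$. Since
$A_i(t_{ia}\pm\hbar)=\pm\hbar\prod_{b\ne a}(t_{ia}\pm\hbar-t_{ib})$, we have
\[
X_{ia}Y_{ia}=\hbar\res_{t=t_{ia}}\omega,\qquad
Y_{ia}X_{ia}=-\hbar\res_{t=t_{ia}-\hbar}\omega .
\]
By the residue theorem $\sum_a[X_{ia},Y_{ia}]=\hbar\Res\omega$. Multiplying by
$-\hbar^{-2}$ gives \eqref{E:R2}.
\end{proof}

\begin{Lem}\label{L:sing}
Let $d\ne0$. If $\varphi\in\IH^d$ is killed by $\se_i(g)$ for all $i$ and all
$g$ with $\deg g<p_i$, then $\varphi=0$.
\end{Lem}

\begin{proof}
By linearity we may allow $g\in\CK'[t]$. Suppose that the set $S$ of patterns at
which $\varphi$ is nonzero is not empty. As $d\ne0$, there are $\mu\in S$ and
$(i,a)$ with $\mu_{ia}>\mu_{i+1,a}$. Choose them with $i$ as small as possible.
Then $\lambda=\mu-\delta_{ia}$ is a pattern, and in every element of $S$ the
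first $N_{i-1}$ entries of row $i$ repeat row $i-1$.

Suppose that $\lambda+\delta_{ib}\in S$. This pattern has the same row $i-1$ as
$\mu$, hence the same first $N_{i-1}$ entries in row $i$. So either $b=a$, or
both $a$ and $b$ exceed $N_{i-1}$. Thus at most $p_i$ indices $b$ contribute to
the sum \eqref{E:e} at $\lambda$, and $a$ is one of them. Let $g$ be the product
of $t-t_{ib}$ over the others. Then $\deg g<p_i$, and the sum has exactly one
nonzero term. This is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{S:proof}

\subsection{The isomorphism}
Let $F$ run over all words in the symbols $\ssf_i(g)$, including the empty word.
We first note that the vectors $F1_0$ span $\IH$. Indeed, for $d\ne0$, a vector
of $\IH^d$ orthogonal to all the subspaces $\ssf_i(g)\IH^{d-\alpha_i}$ is killed
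by all $\se_i(g)$, and so is zero by Lemma~\ref{L:sing}. The pairing is
nondegenerate, so these subspaces span $\IH^d$, and we conclude by induction on
$|d|$.

Now let
\[
\Gamma=\operatorname{span}_\CK\{(Fv,F1_0)\}\subset M\oplus\IH .
\]
This is a graded subspace, with $\Gamma^0=\CK\cdot(v,1_0)$. Let $\se_i(g)$,
$\ssf_i(g)$ and $A_i(u)$ act diagonally on $M\oplus\IH$. By Lemma~\ref{L:rel}
they satisfy \eqref{E:R1} and \eqref{E:R2}, and the vector $(v,1_0)$ satisfies
\eqref{E:hw}. Induction on the length of $F$ shows, by \eqref{E:R1}, that
$\Gamma$ is stable under the coefficients of the $A_i(u)$. A second induction
then shows, by \eqref{E:R2}, that it is stable under the $\se_i(g)$. In
particular, the image of $\Gamma$ in $M$ is a submodule containing $v$, and so
it is all of $M$.

We claim that $\Gamma\cap(0\oplus\IH)=0$. Otherwise take a nonzero homogeneous
element $(0,\varphi)\in\Gamma$ with $|d|$ minimal, where $d$ is its degree. Then
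$d\ne0$, and by minimality $\varphi$ is killed by all $\se_i(g)$. This
contradicts Lemma~\ref{L:sing}.

Thus $\Gamma$ is the graph of a graded surjection $M\to\IH$ that sends $v$ to
$1_0$ and commutes with all the generators. By \eqref{E:equal} it is bijective.
Let $\Psi$ be its inverse. It carries the geometric operators to the generators
of $U$ acting on $M$, so they satisfy every relation of $U$. This proves
Theorem~\ref{T:main}(1).

\subsection{The Whittaker vector}
The unit class is the constant function $1$. By \eqref{E:e} and the residue
theorem,
\[
\se_i(g)1_{d+\alpha_i}
=\frac{\eps_i}{\hbar}\Res\frac{g(t)A_{i-1}(t)}{A_i(t)}\;1_d .
\]
We have $A_{i-1}(t)/A_i(t)=t^{-p_i}+O(t^{-p_i-1})$. So for $\deg g<p_i$ the
right side is $\psi(\se_i(g))1_d$, and $\sum_d\Psi(1_d)$ is a Whittaker vector.
If two distinct Whittaker vectors agreed in degree $0$, a nonzero component of
their difference with $|d|$ minimal would contradict Lemma~\ref{L:sing}. This
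proves (2).

\subsection{The Shapovalov form}
Transport the form \eqref{E:form} to $M$ by $\Psi$. It takes the value $1$ on
$(v,v)$, and by \S\ref{SS:op} it has the adjointness properties that
characterize the Shapovalov form. This proves (3). \qed

\begin{Rem}
The constants $\eps_i$ do not appear in \cite{BFFR}, where the nonzero values of
the regular functional are $\hbar^{-1}$. To obtain that functional, rescale
$\Psi$ on $\IH^d$ by $\prod\eps_i^{-d_i}$. With our conventions the sign in (3)
then becomes $(-1)^{\sum p_{i+1}d_i}$. So the normalizations printed in
\cite{BFFR} need a sign correction when even block sizes occur. The conjecture
stated there allows any regular functional, and Theorem~\ref{T:main} proves it
with the sign $(-1)^{|d|}$ as stated.
\end{Rem}

\begin{Rem}
We used of the $x_a$ only that $x_a-x_b\notin\ZZ\hbar$ for $a\neq b$. The proof
is therefore unchanged on the hyperplane $\sum x_a=0$, that is, for $SL(N)$.
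\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: smallness of the Laumon resolution}\label{S:small}

The paper \cite{Ku} treats full flags, and \cite{BFFR} quotes the parabolic case
from a remark in \cite{BFGM}. For completeness we give the dimension count.

The image of a flag in $\QM^d$ records its saturation $\overline{\CW}$, which is
a based map of some degree $d-\gamma$, together with the divisors of the torsion
sheaves $\overline{\CW}_i/\CW_i$, of degrees $\gamma_i$. Consider the locus
where $\gamma\ne0$ is fixed and these divisors are together supported at exactly
$k$ points. By \eqref{E:dim} it has codimension
$\sum(p_i+p_{i+1})\gamma_i-k$. Since $p_i\le p_{i+1}$ and $k\geq1$, it suffices
to show that the fibres over it have dimension at most $\sum p_i\gamma_i-k$.

Trivialize $\overline{\CW}$ over $\BA^1$, so that
$\overline{\CW}_i=\CC[z]^{N_i}$. Let $Z_\gamma$ be the variety of nested
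submodules $\CW_i\subset\CC[z]^{N_i}$ of colength $\gamma_i$, with
$\CW_n=\CC[z]^N$. A fibre is a product of $k$ factors. Each factor is the
subvariety of some $Z_\beta$ where all the quotients are supported at one given
point, and the $\beta$'s are nonzero with sum $\gamma$. Translating the point
shows that this factor has dimension less than $\dim Z_\beta$. So it is enough
to prove that $\dim Z_\gamma\le\sum p_i\gamma_i$ for every $\gamma$.

Each $\CW_i$ has an upper triangular basis. Let $\lambda_{ia}$ be the degree of
its $a$th diagonal entry, so that $\sum_a\lambda_{ia}=\gamma_i$. The first $N_i$
basis vectors of $\CW_{i+1}$ form a basis of $\CW_{i+1}\cap\CC[z]^{N_i}$. In
this basis $\CW_i$ is given by a matrix in Hermite normal form, which depends on
$\sum_{a\le N_i}(N_i-a+1)(\lambda_{ia}-\lambda_{i+1,a})$ parameters. Sum over
$i<n$. The coefficient of $\lambda_{ia}$ in the total is $p_i$ if
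$a\le N_{i-1}$, and $N_i-a+1\le p_i$ otherwise. Hence each of the finitely many
strata of $Z_\gamma$ with $\lambda$ fixed has dimension at most
$\sum p_i\gamma_i$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
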